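\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Dil}{\Delta}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\dt}{d_{\Tree}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finding a Spanning Tree of Dilation $\delta$\\ is Strongly NP-hard for Every $\delta>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilation of a spanning tree on a planar point set is the largest ratio between the tree distance and the Euclidean distance of two points. Cheong, Haverkort and Lee proved that minimizing it is weakly NP-hard, using a threshold close to $3/2$. We prove that for \emph{every} fixed rational $\delta>1$ it is \emph{strongly} NP-hard to decide whether a tree of dilation at most $\delta$ exists. We also study the time needed to distinguish dilation $\delta$ from dilation $\delta+\eps$ for points of a $U\times U$ grid. Under the Exponential Time Hypothesis it is $U^{\Theta(1/\sqrt\eps)}$ for every $\delta>\sqrt5$, and time $2^{o(1/\sqrt\eps)}U^{O(1)}$ is impossible for every $\delta>1$.
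\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, and let $\Tree$ be a spanning tree of $S$ whose edges are weighted by their Euclidean lengths. Write $\dt(u,v)$ for the length of the path from $u$ to $v$ in $\Tree$. The \emph{dilation} of $\Tree$, and the best dilation that $S$ admits, are
\[
\Dil(\Tree):=\max_{u\ne v}\frac{\dt(u,v)}{|uv|},\qquad \Dil(S):=\min_\Tree\Dil(\Tree).
\]
Eppstein~\cite{eppstein} asked whether $\Dil(S)$ can be computed or approximated in polynomial time. Klein and Kutz~\cite{kk} proved NP-hardness for networks with a prescribed larger number of edges, and Cheong, Haverkort and Lee~\cite{chl} proved it for trees. The latter reduction starts from \textsc{Partition}. Its coordinates are exponentially large, its threshold is $3/2$ plus a term depending on the instance, and the gap between positive and negative instances is exponentially small.

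On the algorithmic side, de Berg et al.~\cite{deberg} recently gave an $\tilde O(n^{14/15})$-approximation. They report that no hardness of approximation is known. Nayyeri and Raichel~\cite{nr} gave an approximation scheme that runs in polynomial time when $\Dil(S)$ is bounded and the spread of $S$ is polynomial. This leaves the following questions about trees of constant dilation:
\begin{quote}
For which constants $\delta$ is it hard to decide whether $\Dil(S)\le\delta$? Is it still hard when the coordinates are small? How much time is needed if an error of $\eps$ is allowed?
\end{quote}
Several related problems are hard for each fixed $\delta>1$: tree spanners of weighted graphs~\cite{cc}, sparsest spanners of a given geometric graph~\cite{gs}, and lightest Euclidean spanners~\cite{carmi}. In these problems the reduction can prescribe the available edges or a weight budget. In ours it can only place points.

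We show that the problem is strongly NP-hard for every fixed rational $\delta>1$, whether or not edges may cross. This is the whole range, since $\Dil(S)=1$ holds only for collinear sets. For the last question, consider the \emph{$(\delta,\eps)$-gap problem}: given $S\subseteq\{0,\dots,U\}^2$, where $U\ge2$, distinguish $\Dil(S)\le\delta$ from $\Dil(S)>\delta+\eps$. Our time lower bounds assume the Exponential Time Hypothesis (ETH)~\cite{ip}, which says that for some $b>0$, 3SAT with $v$ variables cannot be solved in time $O(2^{bv})$. For every $\delta>\sqrt5$ we prove that the gap problem needs time $U^{\Omega(1/\sqrt\eps)}$, and we give a matching algorithm. In particular, there is no approximation scheme with running time $f(\eps)$ times a fixed polynomial. For every $\delta>1$ we exclude time $2^{o(1/\sqrt\eps)}U^{O(1)}$.

The reduction is from 3SAT. We densely sample a continuous tree in which many pairs of points have the same, maximal dilation, and use these pairs to transmit truth values. About $1/\sqrt\eps$ values can be sent side by side, and for $\delta>\sqrt5$ this can be done at $\Theta(\log U)$ scales at once. Adding up small detours along a path, and constraining symmetric points on two arms of a V, are ideas from~\cite{chl}. Close pairs of points serve as Boolean variables in work on oriented spanners~\cite{buchin}. Repeating the formula to cope with one-way signals is a device of Lokshtanov, Marx and Saurabh~\cite{lms}, and our use of many scales follows Kisfaludi-Bak's embedding of grids in the hyperbolic plane~\cite{kb}.

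For $1<\delta\le\sqrt5$ our bounds do not quite meet. The hard instances then have $U$ polynomial in $1/\eps$, so the exponents of the upper and lower bounds differ by a factor $O(\log(1/\eps))$. We do not know whether time $f(\eps)U^{O(1)}$ is possible in this range.

\section{Solving the gap problem in time $U^{O(1/\sqrt\eps)}$}

We begin with the upper bound against which the hardness results are measured.

\begin{theorem}\label{thm:alg}
Fix a rational $\delta>1$. Given a rational $0<\eps\le1$ and a set $S\subseteq\{0,\dots,U\}^2$, one can in time $U^{O(1/\sqrt\eps)}$ either find a spanning tree of dilation at most $\delta+\eps$ or conclude that $\Dil(S)>\delta$.
\end{theorem}

Like Nayyeri and Raichel~\cite{nr}, we use dynamic programming and keep a summary of each scale around the root of a subtree. The point is that $O(1/\sqrt\eps)$ bits per scale suffice. Here and later we use the inequality
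\begin{equation}\label{eq:taylor}
|v|+\frac{\ip vh}{|v|}\;\le\;|v+h|\;\le\;|v|+\frac{\ip vh}{|v|}+\frac{|h|^2}{2|v|}\qquad(v,h\in\mathbb R^2,\ v\neq0).
\end{equation}

Let $q:=\lceil\sqrt{5\delta/\eps}\,\rceil$ and $\xi:=1/q^2$. Round all edge lengths up to multiples of $\xi$, and write $\hat d$ for the resulting tree distances. Rounding increases them by a factor of at most $1+\xi$. A \emph{partial solution} is a tree on a set $V\subseteq S$ with a root $u$ and a number $D(u)\in\xi\mathbb Z\cap[0,3\delta U]$, such that $\hat d(a,b)\le(\delta+\eps)|ab|$ for all $a,b\in V$, and
\begin{equation}\label{eq:adm}
|au|+|ub|\le\delta|ab|\qquad\text{for all }a\in V,\ b\in S\setminus V.
\end{equation}
The \emph{depth} of $a\in V$ is $D(a):=D(u)+\hat d(u,a)$.

For every power of two $r\in[1/8,U]$, partition the plane into grid squares of side $r$. The \emph{frame} of such a square $P$ is the boundary of the concentric square of side $3r$. We divide each side of the frame into $q$ equal parts by $q+1$ \emph{marks}. Call $P$ \emph{active} if it meets $V$ and lies within distance $16r$ of $S\setminus V$. The \emph{signature} of a partial solution consists of $V$, $u$, $D(u)$, and the integers
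\[
f(P,x):=\Bigl\lceil \frac1{\xi r}\max_{a\in V\cap P}\bigl(D(a)-\delta|ax|\bigr)\Bigr\rceil
\]
for all active squares $P$ and their marks $x$.

\begin{lemma}\label{lem:count}
There are $U^{O(q)}$ signatures.
\end{lemma}
\begin{proof}
Fix $u$ and $D(u)$. By~\eqref{eq:adm}, $V$ does not separate two points $a,b$ with $|ab|<|au|/\delta$. So there are $O(1)$ choices for $V$ within each annulus $2^i\le|ux|<2^{i+1}$, and $U^{O(1)}$ choices in all. Again by~\eqref{eq:adm}, an active square of side $r$ lies within distance $O(r)$ of $u$. Hence there are $O(\log U)$ active squares.

Consider the values of $f(P,\cdot)$ along one side of a frame. The first has $O(q^2)$ possibilities, since $D(a)-D(u)=O(r)$ on $V\cap P$. Consecutive values differ by $O(q)$. As $|ax|\ge r$, inequality~\eqref{eq:taylor} shows that the second differences of $-\delta|ax|$ along the marks are at least $-9\delta\xi r$. This bound is preserved by taking maxima, so the second differences of $f$ are integers that are at least $-9\delta-2$. Their sum is $O(q)$. There are only $2^{O(q)}$ such sequences. (This is the usual entropy bound for convex functions~\cite{bronshtein}.)
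\end{proof}

Let two partial solutions have disjoint vertex sets $V,V'$ and roots $u,u'$, where $D(u')-D(u)$ is the rounded length of $uu'$. Their \emph{join} is obtained by adding the edge $uu'$ and keeping $u$ as the root.

\begin{lemma}\label{lem:exchange}
Suppose the join is a partial solution. If both parts are replaced by partial solutions with the same signatures, the join remains a partial solution and keeps its signature.
\end{lemma}
\begin{proof}
A square that is active for $V\cup V'$ is active for each of $V,V'$ that it meets, and its values $f$ are the maxima of the values of the parts. So we only have to check the dilation of pairs $a\in V$, $b\in V'$.

Let $D$ and $\tilde D$ be the old and new depths. Choose $r$ with $8r\le|ab|<16r$, and let $P\ni a$ and $Q\ni b$ be the squares of side $r$. They are active for $V$ and $V'$, respectively, and are more than $4r$ apart. The segment $ab$ crosses the frame of $P$ at distance at least $r$ from both ends. By~\eqref{eq:taylor}, the mark $x$ nearest to the crossing has $|ax|+|xb|\le|ab|+9\xi r$. Since $f(P,x)$ is unchanged, some $a^*\in V\cap P$ satisfies
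\[
\tilde D(a)-\delta|ab|\le \tilde D(a)-\delta|ax|-\delta|xb|+9\delta\xi r\le D(a^*)-\delta|a^*b|+10\delta\xi r .
\]
The same argument for $Q$ and the segment $ba^*$ gives $b^*\in V'\cap Q$ with
$\tilde D(b)-\delta|a^*b|\le D(b^*)-\delta|a^*b^*|+10\delta\xi r$. Adding,
\begin{equation}\label{eq:exchange}
\tilde D(a)+\tilde D(b)-2D(u)-\delta|ab|\le \hat d(a^*,b^*)-\delta|a^*b^*|+20\delta\xi r,
\end{equation}
where $\hat d$ refers to the original join. We use the lemma only when the original join has dilation at most $\delta$, and we take this as part of its hypothesis. Then $|a^*b^*|\le19r$ bounds the right side of~\eqref{eq:exchange} by $39\delta\xi r\le\eps|ab|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Store all one-point partial solutions. Then, in order of increasing size, form all joins of stored solutions, and store one partial solution for each signature obtained. By Lemma~\ref{lem:count} this takes time $U^{O(q)}$. If a solution with $V=S$ is stored, output it.

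Suppose a tree of dilation at most $\delta$ exists, and give its root depth $0$. It can be assembled by joins in which every part consists of a vertex and some of its complete child subtrees. These parts satisfy~\eqref{eq:adm} and have dilation at most $\delta$. By induction and Lemma~\ref{lem:exchange}, all their signatures are stored, including one with $V=S$.
\end{proof}

\section{Deciding dilation $\delta$ is strongly NP-hard}

\begin{theorem}\label{thm:main}
Fix any rational $\delta>1$.
\begin{enumerate}[(a)]
\item It is NP-hard to decide whether $n$ points in the plane, with integer coordinates bounded by a polynomial in $n$, have a spanning tree of dilation at most $\delta$. On such sets, even the $(\delta,\eps)$-gap problem with $1/\eps$ polynomial in $n$ is NP-hard.
\item Under ETH, the $(\delta,\eps)$-gap problem cannot be solved in time $2^{o(1/\sqrt\eps)}U^{O(1)}$.
\item If $\delta>\sqrt5$, then under ETH there is an $a>0$ such that, for each sufficiently small fixed $\eps>0$, the $(\delta,\eps)$-gap problem cannot be solved in time $O(U^{a/\sqrt\eps})$.
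\end{enumerate}
All three statements also hold for spanning trees without edge crossings.
\end{theorem}

Let $\Phi$ be a formula with $kN$ variables, in which each clause has at most three literals, on distinct variables. We write down its clauses $kN+1$ times, one copy of $\Phi$ after another, and let $W$ be the length of this \emph{clause list}. Sections~\ref{sec:layout} and~\ref{sec:comb} arrange the list on a continuous tree, and Section~\ref{sec:construction} turns this tree into a point set $S$. Sections~\ref{sec:no} and~\ref{sec:yes} treat unsatisfiable and satisfiable formulas, and Section~\ref{sec:int} passes to integer coordinates.

\subsection{Layouts}\label{sec:layout}

For a small $\mu>0$, to be fixed later, let $\delta_0:=\delta-\mu$ and $\lambda:=\sqrt{\delta_0^2-1}$. A \emph{skeleton} is a plane tree $K$ with straight edges, called \emph{segments}, in which any two points $x,y$ (not only vertices) have non-negative \emph{slack}
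\[
\slack(x,y):=\delta_0|xy|-d_K(x,y).
\]
If $d_K(x,y)=\delta_0\ip{y-x}e$ for a unit vector $e$, and the component of $y-x$ orthogonal to $e$ has length $p$, then
\begin{equation}\label{eq:transversal}
\slack(x,y)\ge p^2/(2|xy|).
\end{equation}

A \emph{layout} with parameters $\kappa,c\in(0,1)$ and $B\ge1/\kappa$ is a skeleton together with a set of \emph{sites}, which are interior points of non-horizontal segments. Each site has a \emph{level} $j\in\{0,\dots,k-1\}$ and a \emph{scale} $B^j$, and is a \emph{relay}, a \emph{tap}, a \emph{probe} or a \emph{blank}. Informally, a relay passes on a truth value, a tap turns a truth value into a small detour, probes measure the sum of such detours, and a blank is a place kept free of points.

Certain pairs of non-blank sites are \emph{links}. The two sites of a link have the same level and slack zero. The path between them in $K$ is the \emph{route} of the link. The non-blank sites and the links are exactly the following.
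\begin{itemize}
\item Each variable has a \emph{wire}, a sequence of relays and taps in which consecutive sites $z,z'$ are linked. Here $z'$ lies to the right of the line containing the segment of $z$, and $z$ lies to the left of the line containing the segment of $z'$. The wire has one \emph{literal tap} for each entry of the clause list that contains the variable, in the order of the list. The wires are disjoint.
\item Each entry of the clause list has \emph{control links} $z_jz_j'$ of levels $j=0,\dots,k-1$, whose sites belong to no other link. The sites $z_0,\dots,z_{k-2}$ are taps. The site $z_{k-1}$ and all sites $z'_j$ are probes.
\end{itemize}
We require the following properties, where $s$ is the scale of the site $z$.
\begin{enumerate}[(L1)]
\item The disc of radius $cs$ around $z$ meets $K$ in a diameter, which is interior to the segment of $z$. All other sites have distance at least $cs/N$ from $z$. Every segment has length at least $c$, and carries at most $N+1$ sites of each level, at most four of them taps.
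\item Every link $zz'$ has $(1-\kappa)s\le|zz'|\le(1+\kappa)s$.
\item Let $z$ be non-blank, and let $y\in K$ lie off the segment of $z$.
\begin{enumerate}[(i)]
\item If $|zy|\le3s/4$, and $y$ has distance at least $\theta s$ from all blanks of scale $s$, where $0<\theta\le1$, then $\slack(z,y)\ge c\theta^2s$.
\item If $|zy|\le3s/2$, and $y$ is a non-blank site of scale at most $s$ that is not linked to $z$, then $\slack(z,y)\ge cs/N^2$.
\end{enumerate}
\item The taps in the interior of the route of a control link $z_jz'_j$ are $z_0,\dots,z_{j-1}$ and those literal taps of the same entry that have level at most $j$.
\item If the routes of two links at $z$ leave $z$ in opposite directions, then $z$ has level $k-1$ and lies on the route of a control link of level $k-1$.
\end{enumerate}
The \emph{size} $M$ of a layout is the number of its segments and sites plus the total length of $K$. In the next two lemmas $\kappa$ is any sufficiently small constant. The parameters $B$ and $c$ depend only on $\delta$ and $\kappa$, and they work for all formulas and all sufficiently small $\mu$.

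\begin{lemma}\label{lem:zigzag}
For every $\delta>1$ and $k=1$ there is a layout of size $O(NW)$.
\end{lemma}
\begin{proof}
Let $K$ be the zigzag $y=\lambda\cdot\operatorname{dist}(x,2\mathbb Z)$, $0\le x\le2W$. The distance in $K$ is $\delta_0$ times the horizontal distance. So $K$ is a skeleton, and points of equal height have slack zero. The $i$th \emph{peak} consists of the two segments that meet at $x=2i-1$. For $\ell=1,\dots,N+2$, let \emph{lane} $\ell$ be the horizontal line at height $\frac\lambda2(1-\frac{\kappa\ell}{N+2})$.

For $\ell\le N$, the points of $K$ on lane $\ell$ form the wire of variable $\ell$. The literal taps of entry $i$ lie on the left segment of peak $i$. Its control link consists of the two points of this peak on lane $N+1$ if $i$ is odd, and on lane $N+2$ if $i$ is even. There are no blanks, and we put $B=\lceil1/\kappa\rceil$.

Properties (L1) and (L2) are clear. The route of the $i$th control link contains exactly the sites of peak $i$, which gives (L4) and (L5). In both parts of (L3), the points $z,y$ must lie on adjacent segments. In~(i) their heights differ by at least $\lambda(1/4-\kappa)$. In~(ii) they lie on different lanes, so their heights differ by at least $\lambda\kappa/(2N+4)$. Both claims now follow from~\eqref{eq:transversal}.
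\end{proof}

\subsection{A layout with many levels}\label{sec:comb}

This section is needed only for Theorem~\ref{thm:main}(c).

\begin{lemma}\label{lem:comb}
For every $\delta>\sqrt5$ and all $k$ there is a layout of size $O(kNWB^k)$.
\end{lemma}
\begin{proof}
For small $\mu$ we have $\lambda>2$, with a margin depending only on $\delta$. Let $\alpha:=\arcsin(1/\delta_0)$, so that $\lambda=\cot\alpha$, and let $e_\pm:=(\cos\alpha,\pm\sin\alpha)$. We choose a small rational $0<\tau<1/100$, put $\beta:=1/2-\tau$, and then choose a large integer $B$ such that $\beta B$ is an integer. Constants in $\Omega(\cdot)$ may depend on $\tau$.

\emph{The skeleton.} It consists of a \emph{spine} on the $x$-axis and \emph{teeth} standing on it. There are two shapes of teeth. A \emph{post} is a vertical segment of height $(\lambda-1)/2$. The \emph{hook} over $[0,1]$ is a path of three segments:
\begin{itemize}
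\item the \emph{stalk} goes from $(\beta,0)$ to $(\beta,\beta(\lambda-1)/2)$;
\item the \emph{ramp} continues in direction $(\sin2\alpha,\cos2\alpha)$ until $x=1/2-\tau/\lambda$;
\item the \emph{drop} continues vertically downwards, and is half as long as the ramp.
\end{itemize}
The ramp and the drop have length $O(\tau)$.

The spine is $[0,WB^{k-1}]$. For $j=k-1,\dots,0$, divide it into \emph{cells} of length $B^j$. Over each cell put a hook, scaled by $B^j$ and reflected in every second cell. Put a post, scaled by $B^j$, at each cell endpoint where there is no tooth yet. These are the teeth of level $j$. Every tooth of a higher level stands at an endpoint of a cell of level $j$. Thus each such endpoint carries a vertical segment at least as tall as a post of level $j$.

\emph{The slack is non-negative.} For $b=(x_b,y_b)\in K$, let $\sigma(b)$ be its distance in $K$ from the spine. A tooth with foot $(f,0)$ \emph{fits} the interval $[l,r]$ if all its points satisfy
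\begin{equation}\label{eq:fit}
\sigma(b)+y_b\le\lambda(x_b-l)-(f-l),\qquad \sigma(b)+y_b\le\lambda(r-x_b)-(r-f).
\end{equation}
It then fits every larger interval. The unscaled post at $0$ fits $[-1,1]$. The unscaled hook fits $[0,1]$, as follows. The first inequality becomes an equality at the top of the stalk. It remains one on the ramp, because $1+\cos2\alpha=\lambda\sin2\alpha$, and on the drop. The second right-hand side is at least the first for $x_b\le1/2-\tau/\lambda$, with equality on the drop.

Since $\lambda>2$ and $\tau$ is small, every point of a tooth has $\sigma(b)+|x_b-f|\le(\lambda-1)y_b$. For a point $a$ of the spine this gives $d_K(a,b)\le(\lambda-1)y_b+|x_b-x_a|\le\delta_0|ab|-y_b$. Moving $a$ along $K$, we obtain
\begin{equation}\label{eq:spine}
\slack(a,b)\ge y_b-(1+\delta)\sigma(a)\qquad\text{for all }a,b\in K.
\end{equation}

Now let $a$ and $b$ lie on different teeth, of levels $j$ and $i\le j$. Suppose that $a$ lies on a post, or that it lies on a stalk and $i<j$. Then the tooth of $b$ fits an interval with endpoint $x_a$, and so
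\begin{equation}\label{eq:vertical}
d_K(a,b)\le y_a-y_b+\lambda|x_a-x_b|\le\delta_0|ab|.
\end{equation}
If $a$ lies on a ramp or drop and $i<j$, then~\eqref{eq:spine}, with the roles of $a,b$ exchanged, gives positive slack because $B$ is large. Up to symmetry, the remaining case is that of two hooks of the same level. Adding~\eqref{eq:fit} for both, at a cell endpoint between them, gives $d_K(a,b)\le\lambda|x_a-x_b|$.

Finally consider one unreflected hook. The directions of the ramp and the drop both have inner product $1/\delta_0$ with $e_-$, so~\eqref{eq:transversal} applies to pairs on these two segments. Let $a$ lie on the stalk, and move $b$ from $a$ to the tip of the hook. The quantity $\delta_0\ip{b-a}{e_+}-d_K(a,b)$ is constant along the stalk, grows at rate $\delta_0\sin3\alpha-1=2-4/\delta_0^2>6/5$ along the ramp, and falls at rate $2$ along the drop. So $\slack(a,b)\ge0$, and for $b$ on the drop the slack is at least a fifth of the length of the ramp. Thus all slacks are non-negative. In particular, $K$ does not cross itself.

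\emph{The sites.} In the unscaled hook, place $N+1$ equally spaced sites spanning the middle third of the drop. Place $N+1$ blanks on the ramp, at the same distances from the top of the hook. For each site $(x,y)$ on the drop, link it to new sites
\[
(0,\;y+x/\lambda)\qquad\text{and}\qquad(1,\;y+(1-x)/\lambda).
\]
Their heights are $\frac{\lambda-1}4+\frac1{2\lambda}+O(\tau)$. This is less than the height of a post by a constant, because $\lambda(\lambda-1)>2$. Both inequalities in~\eqref{eq:vertical} are equalities for these links, so they have slack zero. Their length is $L+O(\tau)$, where $L:=\delta_0/(2\lambda)<0.56$.

Copy these sites and links into every cell of level $j$, and give them level $j$. Neighbouring cells are mirror images, so they define the same sites above their common endpoint. We obtain $N+1$ chains of links on each level, running from left to right. The lower $N$ chains of each level are the $kN$ wires. Entry $i$ of the clause list uses the post at the left end of the $i$th cell of level $k-1$. Its literal taps lie on this post. Its control link $z_jz'_j$ is the link of the top chain of level $j$ that starts on this post, at $z_j$, and goes to the right. All other sites of the top chains are discarded. At the very end we scale the figure by $1/L$, which gives (L2).

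Each site of level $j$ has distance $\Omega(B^j)$ from the ends of its segment, and hence, as slacks are non-negative, from all other segments. This and the spacing of the sites give (L1). The route of $z_jz_j'$ descends the post and then follows the spine and one hook, and hooks carry no taps. This gives (L4). All routes leave a site on a drop upwards and any other site downwards, so (L5) is vacuous.

For (L3), measure lengths so that the cells of the level of $z$ have length $1$; then $s=L$. Suppose $y$ lies on the spine or on a tooth of lower level, or is a site of lower level. Then $\sigma(y)=O(1/B)$, and~\eqref{eq:spine} gives slack $\Omega(1)$. Ramps and drops of higher levels are out of reach, as $B$ is large.

In~(i) we have $|zy|<0.42$. So the only remaining case is that $z$ lies on a drop and $y$ on the same hook. For $y$ on the stalk we have seen that the slack is $\Omega(1)$. For $y$ on the ramp, apply~\eqref{eq:transversal}: here $p$ is $\cos\alpha$ times the distance from $y$ to the blank corresponding to $z$.

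In~(ii) we have $|zy|<0.84$. So the only remaining case is that one of $z,y$ lies on a drop and the other above an endpoint of its cell. The first inequality of~\eqref{eq:vertical} is then an equality, and~\eqref{eq:transversal} applies with $e$ parallel to the links between the two segments. The two sites belong to different chains, so $p=\Omega(1/N)$.
\end{proof}

\subsection{Construction of $S$}\label{sec:construction}

From here through Section~\ref{sec:yes}, the constants in $O(\cdot)$ depend on $\delta$ but not on the parameters we choose. We write $x\ll y$ if $x/y$ is below a sufficiently small constant depending on $\delta$.

Choose $\kappa\ll1$, and take $B$ and $c$ from Lemma~\ref{lem:zigzag} or~\ref{lem:comb}. We will choose further constants $C,g_0,\mu_0$, and put $g:=g_0/N$ and $\mu:=\mu_0/N^2$. Define $w=\Theta(\mu)$ and the related quantities by
\[
F:=(2+\lambda)w,\quad A:=\max(\lambda,2-\lambda)\,w,\quad \mu=\frac{3F+A}2,\quad \gamma:=\frac w{2C},\quad\rho:=\frac{\kappa\gamma}B.
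\]
The purpose of this choice is that
\begin{equation}\label{eq:margin}
2F-\mu=\mu-(F+A)=\min(1,\lambda)\,w .
\end{equation}
We first take $C$ large, then $g_0$ small, and then $\mu_0$ small, all independent of the formula, so that
\begin{equation}\label{eq:constants}
\frac\gamma c\ll\kappa w,\quad \frac{\gamma}{cC}\ll\rho;\qquad g\ll\frac{\kappa c}N;\qquad w\ll cg^2,\quad C^2w\ll g,\quad\frac{Nw^2}{cg}\ll\rho .
\end{equation}
Let $\eps:=\eps_0/N^2$, with a rational constant $\eps_0>0$ such that $\eps\le\rho/4$. Let $\eta\ll\eps/M$ be the reciprocal of an integer, with $\eta=\Theta(\eps/M)$.

Consider a site $z$ of scale $s$. Its \emph{zone} is the part of its segment within distance $cs/(3N)$ of $z$, and the two ends of the zone are its \emph{gates}. The zones are disjoint by (L1). For each tap we choose one of its links, and call the direction in which its route leaves the tap the \emph{front}; the opposite direction is the \emph{rear}. Each tap also has an \emph{outer side}. This is the right side for a positive literal, the left side for a negative literal, and the side of $z'_j$ for a control tap $z_j$.

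Around each site we remove from $K$ an open interval, the \emph{hole}. It extends a distance $gs$ in both directions, except that it extends only $Cws$ to the rear of a tap. The remaining components of $K$ are the \emph{pieces}. The set $S$ contains \emph{samples} of the pieces. These include all vertices of $K$, all gates and all ends of holes, and consecutive samples are between $\eta/2$ and $\eta$ apart.

The other points of $S$ belong to sites, and lie on the line through the site perpendicular to its segment.
\begin{itemize}
\item A blank has no points.
\item A relay has one point on each side, at distance $ws$.
\item A tap has an \emph{outer point} at distance $(1+\kappa)ws$ on its outer side, and an \emph{inner point} at distance $(1-\kappa)ws$ on the other side. Its \emph{high price} is $(1+\kappa)^2\gamma s$ and its \emph{low price} is $(1-\kappa)^2\gamma s$.
\item A probe has one point, on the side of the site it is linked to. Let $X:=F+\kappa\lambda w$. The point of $z_{k-1}$ is at distance $Xs/\lambda$. The point of $z'_j$ is at the distance $t_j$ given by
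\begin{equation}\label{eq:probe}
\Lambda_j+Xs+\lambda t_j=\mu|z_jz_j'|+2\rho s,
\end{equation}
where $\Lambda_j$ is the sum of the high prices of the taps in the interior of the route of $z_jz_j'$.
\end{itemize}
By (L4) we have $\Lambda_j=O(\gamma s)$. So $\lambda t_j=(\frac{F+A}2+O(\kappa w))s$, which lies between $0$ and $Fs$. For $a\in S$, let $a^\circ\in K$ be $a$ itself if $a$ is a sample, and the site of $a$ otherwise.

\begin{lemma}\label{lem:angle}
Let $z$ be a site of scale $s$, and let $y\in K$ lie off its segment. Let $e:=(z-y)/|zy|$, let $u$ be the unit direction in which the path from $y$ arrives at $z$, and let $\nu$ be a unit normal of $u$. If $\slack(z,y)=0$, then $\delta_0\ip ue=1$ and $\delta_0|\ip\nu e|=\lambda$. If $\slack(z,y)\le g^2s$, then $\delta|\ip\nu e|=\lambda+O(\kappa)$.
\end{lemma}
\begin{proof}
For $|t|\le cs$ we have $d_K(z+tu,y)=d_K(z,y)+t$. Since $|zy|\ge cs$, inequality~\eqref{eq:taylor} gives
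\[
0\le\slack(z+tu,y)\le\slack(z,y)+t(\delta_0\ip ue-1)+\delta t^2/(2cs).
\]
For the first claim let $t\to0$ from both sides. For the second, $t=\pm gs$ gives $\delta_0\ip ue=1+O(g/c)=1+O(\kappa)$. In both cases use $\ip ue^2+\ip\nu e^2=1$.
\end{proof}

Let $\Tree$ be a spanning tree of $S$. The \emph{toll} of a site with gates $r,r'$ is $\dt(r,r')-|rr'|\ge0$. Now fix a link $zz'$, and let $r$ be the gate of $z$ on its route. If $a^\circ$ lies in the zone of $z$, the \emph{detour} of $a$ is $\dt(a,r)-|a^\circ r|\ge0$. If $a$ is a point of $z$, its \emph{exposure} $E(a)$ is its detour plus $\lambda t$. Here $t=\pm|az|$, with the plus sign if $a$ lies on the side of $z'$. The same definitions apply at $z'$. We write $Z$ for the total toll of the sites in the interior of the route.

For points $a$ of $z$ and $a'$ of $z'$, with signed distances $t$ and $t'$, Lemma~\ref{lem:angle} and~\eqref{eq:taylor} give
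\begin{equation}\label{eq:chord}
\delta|aa'|=d_K(z,z')+\mu|zz'|-\lambda(t+t')+O(w^2s).
\end{equation}

\subsection{If $\Phi$ is not satisfiable, then $\Dil(S)>\delta+2\eps$}\label{sec:no}

Let $\Tree$ be a spanning tree with $\Dil(\Tree)\le\delta+2\eps$. We show that $\Tree$ follows the skeleton, and then read off a satisfying assignment.

\begin{lemma}\label{lem:structure}
The samples of each piece induce a subtree of $\Tree$ whose edges have length $O(\eta)$. The two points of a relay or tap are adjacent. The remaining edges are one for each blank, connecting its two neighbouring pieces, and two for each other site, connecting the site and its two neighbouring pieces. The ends $a$ of these edges have $a^\circ$ in the middle half of the zone of that site.
\end{lemma}
\begin{proof}
The path between two consecutive samples has length $O(\eta)$, so it only visits samples of their piece. These paths connect the piece, and so they make up its induced subtree. The two points of a relay or tap are $2ws$ apart, and all other points are at least $Cws$ away from them. Hence they are adjacent.

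The points of a site and the ends of its hole are connected by paths of length $O(gs)$. By (L1) and~\eqref{eq:constants}, these paths only visit points of the site and samples in the middle half of its zone. Since $K$ is connected, the paths found so far connect all of $S$, and so they contain every edge of $\Tree$. Contract each piece and each pair. The remaining edges at a site then form a tree on three nodes, or on two for a blank.
\end{proof}

\begin{lemma}\label{lem:length}
Let $zz'$ be a link, and let $a,a'\in S$ have $a^\circ$ and $a'^\circ$ in the zones of $z$ and $z'$. Then $\dt(a,a')$ is at least $d_K(a^\circ,a'^\circ)+Z$, plus the detours of $a$ and $a'$, minus $O(M\eta)$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_m$ be the gates and the vertices of $K$ along the route, in order. Replace each edge $bb'$ of the path from $a$ to $a'$ in $\Tree$ by the path from $b^\circ$ to $b'^\circ$ in $K$. The resulting walk first visits $v_1,\dots,v_m$ in this order. By Lemma~\ref{lem:structure}, it does so during edges of length $O(\eta)$ between samples. Hence the path in $\Tree$ passes, in order, within tree distance $O(\eta)$ of each $v_i$, and
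\[
\dt(a,a')\ge\dt(a,v_1)+\sum_{i<m}\dt(v_i,v_{i+1})+\dt(v_m,a')-O(m\eta).
\]
Each term of the sum is at least $|v_iv_{i+1}|=d_K(v_i,v_{i+1})$. It exceeds this by the toll if $v_i,v_{i+1}$ are the gates of one site.
\end{proof}

For points $a,a'$ of linked sites $z,z'$ of scale $s$ we have $\dt(a,a')-\delta|aa'|\le2\eps|aa'|\le\rho s$. Lemma~\ref{lem:length} and~\eqref{eq:chord} therefore give
\begin{equation}\label{eq:key}
Z+E(a)+E(a')\le\mu|zz'|+\tfrac54\rho s .
\end{equation}

If $z$ is a relay or tap, one of its points is farther in $\Tree$ from the gate on the route than the other, by exactly $2ws$. We call it the \emph{loose} point, and say that $z$ \emph{faces} $z'$ if it lies on the side of $z'$. In that case its exposure is at least $(F-\kappa\lambda w)s$, and at least $Xs$ if it is the outer point of a tap.

\begin{lemma}\label{lem:wire}
The loose point of a site does not depend on the link. If the loose point of a wire site lies on the right, then so do the loose points of all later sites of that wire.
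\end{lemma}
\begin{proof}
Suppose two links give different loose points. Then they use different gates, and the edge between the two points lies on the path between these gates. This edge is perpendicular to the segment, so the toll is at least $2ws$. By (L5), the site lies on the route of a control link of scale $s$ between two probes. For this link, \eqref{eq:probe} and~\eqref{eq:key} give $Z\le\Lambda_{k-1}=O(\gamma s)$, a contradiction.

If the second claim fails, then two consecutive sites face each other. The exposures of their loose points add up to at least $(2F-O(\kappa w))s$. By~\eqref{eq:margin} and (L2), this contradicts~\eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:tap}
If the inner point of a tap of scale $s$ is loose, then its toll is at least its high price minus $O(\gamma s/C)$.
\end{lemma}
\begin{proof}
Let $z$ be the tap, and $zz'$ the link defining its front. Let $a'$ be a point of $z'$ on the side of $z$, so that $E(a')\ge0$. Let $m$ be the rear end of the hole. The path from a point of $z$ to $m$ has length $O(Cws)\ll gs$, so it avoids the front piece. Hence one of the two edges from Lemma~\ref{lem:structure} joins a point of $z$ to a sample $m'$ of the rear piece. If the other edge joined the two pieces, both points of $z$ would have detour at least $2Cws$, contradicting~\eqref{eq:key}. So it joins the front piece to a point of $z$, and this is the outer point.

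The path from the front gate to $m$ thus passes through $m'$, and the detour of $m$ is at least $2|mm'|$. On the other hand, Lemma~\ref{lem:angle} and~\eqref{eq:taylor} give $\slack(m,z')=O(C^2w^2s)=O(ws)$. Therefore $\dt(m,a')\le(\delta+2\eps)|ma'|\le d_K(m,z')+O(ws)$. By Lemma~\ref{lem:length} we get $|mm'|=O(ws)$, that is, $|zm'|=(C+O(1))ws$.

If the path between the gates visits both points of $z$, the toll is at least $2ws$, which exceeds the high price. Otherwise this path contains the edge from the outer point to $m'$, and the toll is at least
\[
\sqrt{|zm'|^2+(1+\kappa)^2w^2s^2}-|zm'|=(1+\kappa)^2\gamma s-O(\gamma s/C).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sat}
The formula $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Call a wire site \emph{true} if its loose point lies on the right. By Lemma~\ref{lem:wire}, each of the $kN$ wires changes its value at most once. So in one of the $kN+1$ copies of $\Phi$, all literal taps of each variable agree. They define an assignment.

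Suppose this assignment violates a clause, and consider its entry in that copy. All its literal taps have a loose inner point. Let $0\le j\le k-1$, and assume the same holds for $z_0,\dots,z_{j-1}$. By (L4) and Lemma~\ref{lem:tap}, the link $z_jz'_j$ has $Z\ge\Lambda_j-\rho s/2$. The point of $z'_j$ has exposure at least $\lambda t_j$. So by~\eqref{eq:probe} and~\eqref{eq:key}, all points of $z_j$ have exposure less than $Xs$. For $j<k-1$ this means that the inner point of $z_j$ is loose, and the induction continues. For $j=k-1$ it is a contradiction, because the point of the probe $z_{k-1}$ has exposure at least $Xs$.
\end{proof}

\subsection{If $\Phi$ is satisfiable, then $\Dil(S)\le\delta-\eps$}\label{sec:yes}

Fix a satisfying assignment. We first select a loose point at each relay and tap. On the wire of a true variable we select all right points, and on the wire of a false variable all left points. For each entry of the clause list, let $j^*$ be the level of one of its true literals. At its tap $z_j$ we select the inner point if $j<j^*$, and the outer point otherwise.

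The tree $\Tree$ joins consecutive samples of each piece. At a blank it joins the two ends of the hole. At every other site it joins both ends of the hole to the point that is not loose, and attaches the loose point, if there is one, to that point. This tree has no crossings.

An edge that spans a length $\ell$ along a segment and $t\le\ell$ across it has length $\ell+t^2/(2\ell)-O(t^4/\ell^3)$. So the rear edge of a tap exceeds its projection by the low price if the outer point is loose, and by the high price otherwise, up to $O(\gamma s/C^2)$. Every other edge from a site to an end of its hole exceeds its projection by $O(w^2s/g)$.

Consider a path in $K$ that is not contained in one segment. If it contains a site of scale $s$, then it covers a length of at least $cs$ of that site's segment. We sum the excesses over each segment, using (L1), \eqref{eq:constants} and the geometric growth of the scales, and obtain two facts.
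\begin{enumerate}[(F1)]
\item If $a^\circ$ and $b^\circ$ are not on a common segment, then $\dt(a,b)$ is at most $d_K(a^\circ,b^\circ)+\frac12\kappa\mu|a^\circ b^\circ|$, plus the lengths of the edges at those of $a,b$ that are loose.
\item For a link of scale $s$ we have $Z=O(\kappa ws)$. Moreover, $Z$ differs by at most $\rho s/4$ from the sum of the prices paid at the taps in the interior of the route.
\end{enumerate}

\begin{lemma}\label{lem:links}
If $a$ and $a'$ are points of linked sites, then $\dt(a,a')\le(\delta-\eps)|aa'|$.
\end{lemma}
\begin{proof}
Let $zz'$ be the link and $s$ its scale. In our tree, $\dt(a,a')$ equals $d_K(z,z')+Z$ plus the two detours. By~\eqref{eq:chord} it suffices to show
\begin{equation}\label{eq:goal}
Z+E(a)+E(a')\le\mu|zz'|-\rho s.
\end{equation}
Up to $O(\kappa ws)$, the exposures at a relay or tap are $(2+\lambda)ws$ and $-\lambda ws$ if it faces the other site, and $(2-\lambda)ws$ and $\lambda ws$ if it does not. So they are at most $Fs$ in the first case and at most $As$ in the second. Up to the same error, a probe has exposure at most $Fs$.

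In a link of a wire, exactly one site faces the other. In a control link with $j<j^*$, the tap does not face the probe. In both cases the left side of~\eqref{eq:goal} is at most $(F+A+O(\kappa w))s$, and~\eqref{eq:margin} gives the claim.

Now consider a control link with $j\ge j^*$. Its route passes a tap of level at least $j-1$ that pays the low price: the tap of the true literal if $j=j^*$, and $z_{j-1}$ otherwise. This saves at least $4\kappa\gamma B^{j-1}=4\rho s$, so $Z\le\Lambda_j-\frac{15}4\rho s$. The route leaves a control tap towards its front, so $E(a)+E(a')\le Xs+\lambda t_j+O(w^2s/g)$. Now~\eqref{eq:probe} gives~\eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:yes}
We have $\Dil(\Tree)\le\delta-\eps$.
\end{lemma}
\begin{proof}
Let $a,b\in S$ be non-adjacent. Suppose first that $a^\circ,b^\circ$ lie on a common segment. The path between them has at most two edges at loose points, each of length $O(|ab|/C)$. The rest of it is monotone, and its edges make an angle $O(1/C)$ with the segment. So the dilation of the pair is $1+O(1/C)<\delta-\eps$.

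Assume now that there is no common segment. If both points are samples, the claim follows from (F1), since $\eps\le\kappa\mu/2$. Otherwise let $z:=a^\circ$ be a non-blank site of scale $s$, and let $y:=b^\circ$ be a sample or a non-blank site of scale at most $s$. By Lemma~\ref{lem:links} we may assume that $zy$ is not a link.

Let $e$ be the unit direction of $zy$. Define the \emph{loss} of $a$ as $\delta|\ip{a-a^\circ}e|$, plus the length of the edge at $a$ if $a$ is loose, and likewise for $b$. Projecting $ab$ onto $e$ and using (F1), we get
\[
(\delta-\eps)|ab|-\dt(a,b)\ge\slack(z,y)+(1-\kappa)\mu|zy|-\operatorname{loss}(a)-\operatorname{loss}(b).
\]
Both losses are $O(ws)$. If $\slack(z,y)\ge cg^2s$, we are done by~\eqref{eq:constants}.

Otherwise Lemma~\ref{lem:angle} gives $\operatorname{loss}(a)\le(F+O(\kappa w))s$. The same bound holds for $b$: by Lemma~\ref{lem:angle} if $y$ has scale $s$, and because $1/B\le\kappa$ if it has a smaller scale. Recall that $\mu>\frac32F$. If $b$ is a sample, its loss is zero, and (L3)(i) with $\theta=g$ gives $|zy|>3s/4$, so that $\mu|zy|>\frac98Fs$. If $y$ is a site, (L3)(ii) gives $|zy|>3s/2$, so that $\mu|zy|>\frac94Fs$. In both cases the right side above is positive.
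\end{proof}

\subsection{Reduction with integer coordinates}\label{sec:int}

The points of $S$ are $\Omega(\eta)$ apart, and their coordinates can be approximated to any inverse-polynomial precision in time polynomial in $M$ and $N$. Move each point by at most $\eta^2$ to the grid $\eta^2\mathbb Z^2$. This changes every distance, and hence the dilation of every tree, by a factor $1+O(\eta)$. The tree of Section~\ref{sec:yes} stays free of crossings, since its non-adjacent edges are $\Omega(\eta)$ apart and its adjacent edges form angles $\Omega(1)$.

After scaling and translating we have a set $\tilde S\subseteq\{0,\dots,U\}^2$ with $U=(MN)^{O(1)}$. Recall that $\eta\ll\eps=\eps_0/N^2$. If $\Phi$ is satisfiable, then by Lemma~\ref{lem:yes} the set $\tilde S$ has a spanning tree without crossings of dilation at most $\delta$. If not, then $\Dil(\tilde S)>\delta+\eps$ by Lemma~\ref{lem:sat}.

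\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ have $v$ variables, and therefore $O(v^3)$ distinct clauses.

For (a) and (b), use Lemma~\ref{lem:zigzag} with $k=1$ and $N=v$. The reduction takes polynomial time and yields at least $v$ points, with $U=v^{O(1)}$ and $1/\sqrt\eps=\Theta(v)$. This proves~(a). An algorithm with running time $2^{o(1/\sqrt\eps)}U^{O(1)}$ would decide $\Phi$ in time $2^{o(v)}$, which proves~(b).

For (c), let $\eps'\le\eps_0$ be the fixed gap. Put $N:=\lfloor\sqrt{\eps_0/\eps'}\rfloor$ and $k:=\lceil v/N\rceil$, add unused variables, and use Lemma~\ref{lem:comb}. The resulting gap $\eps_0/N^2$ is at least $\eps'$. Both $U$ and the time for the reduction are at most $2^{O(v/N)}$ times a polynomial in $v$, where the constant in the exponent depends only on $\delta$. An algorithm with running time $O(U^{a/\sqrt{\eps'}})$ would therefore decide $\Phi$ in time $2^{O(av+v/N)}$ times a polynomial in $v$. For small enough $a$ and $\eps'$ this contradicts ETH.
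\end{proof}

\end{document}
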